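\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\In{{\rm In}}
\def\Out{{\rm Out}}

\begin{document}

\title{\bf The Exact Limits of Nonlinear Optimization\\ over Weighted Independence Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a nonlinear function of the total weight can be minimized
over an independence system that is accessed through linear optimization.
For every tuple $a$ of integer weights we define a computable number $\rho(a)$
such that a $\rho(a)$-best solution can be found in polynomial time, whereas any
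better guarantee takes exponentially many queries, even with randomization, and
is NP-hard on an explicit class of systems. In particular, for positive weights
the problem can be solved to optimality in polynomial time if and only if the
weights form a divisibility chain. For two or more independent criteria, even
with a convex objective, no subexponential algorithm can be relied on to return
a value outside the worst $\varepsilon$ fraction of those attainable.
\end{abstract}

\section{Introduction}

A nonempty family $S\subseteq\{0,1\}^n$ is an \emph{independence system} if it is
closed under replacing ones by zeros. We study the following problem, posed by
Lee, Onn and Weismantel \cite{LOW}.

\vskip.2cm\noindent{\bf Nonlinear optimization over a weighted independence system.}
Fix a finite set $A\subset\Z^d$. The input is an independence system $S$, a
$d\times n$ matrix $W$ with all columns in $A$, and a function $f:\Z^d\to\R$.
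The task is to solve
\[
\min\{f(Wx)~:~x\in S\}.
\]

\noindent The system is known only through a \emph{linear-optimization oracle},
which answers a query $c\in\Z^n$ with some maximizer of $cx$ over $S$. The function
is known through an oracle that compares two of its values. A point $x^*\in S$ is
\emph{$r$-best} if $f(Wx)$ takes at most $r$ distinct values smaller than
$f(Wx^*)$ on $S$.

The model isolates a basic question: how much nonlinear optimization does the
ability to optimize linear functions provide? For a single matroid the problem can be
solved exactly \cite{BLMORWW}, although this fails once the weights may grow with
$n$ \cite{DKS}. For the matchings of a graph and $d=2$ it contains the \emph{exact
matching problem} \cite{PY}. That problem has a randomized polynomial-time algorithm
\cite{MVV}, and two recent preprints give deterministic algorithms, polynomial for
bipartite graphs \cite{Du} and subexponential for general graphs \cite{Goel}.

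For arbitrary independence systems, the following is known. Let $d=1$ and write the
weights as a tuple $a=(a_1,\dots,a_p)$. For positive $a$, an $r(a)$-best solution can
be found in polynomial time, where $r(a)\le(2\max a)^p$, and $r(a)=0$ if the weights form
a divisibility chain; for $a=(2,3)$ an optimal solution takes exponential time
\cite{LOW}. That article asks which tuples allow exact optimization, what the right
value of $r(a)$ is, whether the running time can be improved, and what happens for
$d\ge2$. Its authors later showed that for $d=2$ a $\gamma n$-best solution takes
exponential time, for a small constant $\gamma>0$ \cite{LOW2}.

We determine the best guarantee exactly for every tuple $a$, and up to a constant
factor for every set $A$. Our first theorem concerns $d=1$ and allows weights of both
signs. The number $\rho(a)$ in it is defined in \S\ref{Holes} from the monoids
generated by the subtuples of $a$.

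\begin{theorem}\label{Main}
Let $a$ be a fixed tuple of distinct nonzero integers. There is a deterministic
polynomial-time algorithm that finds a $\rho(a)$-best solution. If $\rho(a)>0$, then
every randomized algorithm that finds a $(\rho(a)-1)$-best solution with probability at
least $1/2$ makes $2^{\Omega(n)}$ linear-optimization queries. Moreover:
\begin{enumerate}
\item $\rho(a)=0$ if and only if the positive entries of $a$ form a divisibility chain
and so do the negative entries.
\item If $p\ge2$ and the entries are positive and pairwise coprime, then
$\rho(a)=\max_{i<j}\frac12(a_i-1)(a_j-1)$.
\item $\rho(a)$ can be computed from $a$ by a finite search.
\end{enumerate}
\end{theorem}

The same threshold appears when nothing is concealed by an oracle.

\begin{theorem}\label{Main2}
For every $a$ with $\rho(a)>0$ there is an explicitly presented class of independence
systems on which linear optimization takes polynomial time, but finding a
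$(\rho(a)-1)$-best solution with weights from $a$ is NP-hard.
\end{theorem}

If $A$ has rank one, the problem reduces to the case $d=1$. If $A$ has rank $k$, then
$Wx$ takes $O(n^k)$ values, so every feasible point is $O(n^k)$-best. For $k\ge2$ this
trivial guarantee cannot be improved.

\begin{theorem}\label{Main3}
Let $A\subset\Z^d$ have rank $k\ge2$ and let $0<\varepsilon<1$. There is a $\delta>0$ with
the following property. For all large $n$ and every randomized algorithm making at most
$2^{\delta n}$ queries, there is an instance with convex $f$ and with $V\ge\delta n^k$
attainable objective values, on which the algorithm finds a $(1-\varepsilon)V$-best
solution with probability at most $2^{-\delta n}$.
\end{theorem}

These results do not settle the deterministic complexity of exact matching, which is
the main question behind this line of work. They determine what can be achieved by an
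algorithm that uses nothing about the feasible set beyond linear optimization.

The article is organized as follows. \S\ref{Notation} fixes notation. \S\ref{Holes}
defines $\rho(a)$ and evaluates it in special cases. \S\ref{Algorithm} gives the
algorithm, which uses the partition into blocks from \cite{LOW}; the gain comes from
analyzing all blocks together. \S\ref{Hiding} gives a lemma on concealing points from
the oracle, which extends the counting argument of \cite[\S7]{LOW}.
\S\ref{Lower} completes the proof of Theorem \ref{Main} and proves Theorem \ref{Main2}.
\S\ref{Several} proves Theorem \ref{Main3}. \S\ref{Discussion} treats running times and
a stronger oracle, and ends with some questions.

\section{Some Notation}\label{Notation}

We identify a vector in $\{0,1\}^n$ with its support, and write $\Z_+$ and $\R_+$ for the
nonnegative integers and reals. For $c\in\R^n$, the vector $c^+$ is obtained by replacing
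the negative entries by zero. For every independence system $S$,
\begin{equation}\label{positive}
\max\{cx:x\in S\}=\max\{c^+x:x\in S\}.
\end{equation}
To \emph{adjoin} a point $y$ to $S$ means to add all $x\in\{0,1\}^n$ with $x\le y$.

Except in \S\ref{Several}, the weights are given by $w\in\{a_1,\dots,a_p\}^n$, where
the $a_i$ are distinct nonzero integers. (Elements of weight zero can be deleted.) Put
$\Delta:=\max|a_i|$. The elements of weight $a_i$ form \emph{class} $i$, and the
\emph{profile} $\lambda(x)\in\Z_+^p$ counts the elements of $x$ in each class, so that
$wx=\lambda(x)a$. The \emph{image} of $S$ is $w\cdot S:=\{wx:x\in S\}$. For $\mu\in\Z_+^p$ let
\[
M(\mu):=\{\nu a~:~\nu\in\Z_+^p,\ \nu\le\mu\}.
\]
Thus $M(\lambda(x))$ is the set of weights of the subsets of $x$. Implied constants may
depend on $a$ or $A$.

We use the Chernoff bound $\Pr[X\ge(1+\beta)\mathbb{E}X]\le e^{-\beta^2\mathbb{E}X/3}$ for
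$0<\beta\le1$. It is valid for hypergeometric $X$ by Hoeffding's comparison of sampling
with and without replacement \cite{Hoe}.

\section{Monoids and Holes}\label{Holes}

Let $I$ be a nonempty set of indices with $a_i>0$ for all $i\in I$. Put
\[
g_I:=\gcd(a_i:i\in I),\qquad M_I:=\sum_{i\in I}\Z_+a_i,\qquad G_I:=g_I\Z_+\setminus M_I .
\]
The elements of $G_I$ are the \emph{gaps} of $I$. Part 2 of the next lemma is the easy
form of the saturation theorem in \cite[\S5]{LOW}.

\begin{lemma}\label{saturation}
\begin{enumerate}
\item Every gap of $I$ is less than $\Delta^2/g_I$. Hence $|G_I|\le(\Delta/g_I)^2$.
\item Let $\tau\in\Z_+^p$ vanish outside $I$, with $\tau_i\ge2\Delta$ for $i\in I$. If both
$v$ and $\tau a-v$ lie in $M_I$, then $v\in M(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in I$. Modulo $a_j$, the numbers $a_i$ with $i\in I$ generate a cyclic group of
order $a_j/g_I$, and each element of this group is a sum of fewer than $a_j/g_I$
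generators. So every multiple of $g_I$ is congruent modulo $a_j$ to a member of $M_I$ that is
less than $\Delta^2/g_I$. Part 1 follows by adding copies of $a_j$.

For Part 2, the set $M(\tau)$ is invariant under $v\mapsto\tau a-v$, so we may assume
$v\le\tau a/2$. Write $v=\nu a$ with $\nu\in\Z_+^p$ supported on $I$ and with
$\sum_i(\nu_i-\tau_i)^+$ as small as possible. Suppose $\nu_j>\tau_j$ for some $j$. Since
$\nu a\le\tau a/2$, some $l\in I$ has $\nu_l<\tau_l/2$. Decrease $\nu_j$ by $a_l$ and increase
$\nu_l$ by $a_j$. Then $\nu a$ is unchanged, $\nu_j$ stays nonnegative and $\nu_l$ stays at
most $\tau_l$. This contradicts the choice of $\nu$. Hence $\nu\le\tau$.
\end{proof}

Suppose we know a heaviest point among those that have many elements in the classes $I$
and a prescribed small profile $\mu$ in the other classes. Some weights just below its
weight are certainly attained, and others might be. The following definition records
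both sets.

\begin{definition}
A \emph{ray} is a triple $R=(I,t,\mu)$, where $I$ is as above, $t\in g_I\Z$, and
$\mu\in\Z_+^p$ vanishes on $I$. Its \emph{inner} and \emph{outer} sets are
\[
\In(R):=t-M_I+M(\mu),\qquad \Out(R):=t-g_I\Z_++M(\mu).
\]
A \emph{pattern} is a finite, possibly empty, set $P$ of rays. Its set of \emph{holes} is
\[
H(P):=\bigcup_{R\in P}\Out(R)\ \setminus\ \bigcup_{R\in P}\In(R).
\]
Finally,
\begin{equation}\label{rho}
\rho^+(a):=\max_P|H(P)|,\qquad \rho(a):=\rho^+(a)+\rho^+(-a).
\end{equation}
\end{definition}

For positive $a$ there are no rays for $-a$, and $\rho(a)=\rho^+(a)$. The next lemma shows
that the maximum in (\ref{rho}) exists. A maximum over the empty set is taken to be zero.

\begin{lemma}\label{bounds}
We have
\[
\max_I|G_I|\ \le\ \rho^+(a)\ \le\ \sum_{g=1}^{\Delta}g\cdot\max\{|G_I|:g_I=g\}
\ \le\ \Delta^2(1+\ln\Delta).
\]
\end{lemma}

\begin{proof}
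The pattern consisting of the single ray $(I,0,0)$ has hole set $-G_I$. This gives the
first inequality.

Let $P$ be any pattern. Its outer sets are unions of half-lines $t+s-g_I\Z_+$ with
$(I,t,\mu)\in P$ and $s\in M(\mu)$. Group these half-lines by $g=g_I$ and by the residue of $t+s$
modulo $g$. In each group, a half-line with the largest $t+s$ contains all the others.
Since $t+s-M_I$ lies in an inner set, that half-line contains at most $|G_I|$ holes.
There are at most $g$ groups for each $g$, which gives the second inequality. The third
follows from Lemma \ref{saturation}.
\end{proof}

\begin{proof}[Proof of Parts 1 and 2 of Theorem \ref{Main}]
By Lemma \ref{bounds}, $\rho^+(a)=0$ if and only if no $I$ has a gap. If the positive
entries form a divisibility chain, then $g_I$ is itself one of the $a_i$ with $i\in I$, so
there are no gaps. If neither of two positive entries divides the other, then their
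greatest common divisor is a gap of that pair. Applying this to $a$ and $-a$ proves Part 1.

In Part 2, singletons have no gaps, and all other sets $I$ have $g_I=1$. Hence
$\rho(a)=\max_I|G_I|$ by Lemma \ref{bounds}. Enlarging a set with $g_I=1$ only removes
gaps, so the maximum is attained by a pair. By Sylvester's formula (see \cite{RA}),
coprime $a_i,a_j$ have exactly $\frac12(a_i-1)(a_j-1)$ gaps.
\end{proof}

In general $\rho(a)$ can exceed the number of gaps of every subtuple.

\begin{example}
Let $a=(1,4,6)$. Only $I=\{2,3\}$ has a gap, with $g_I=2$ and $G_I=\{2\}$. So
$\rho(a)\le2$. The rays $(I,10,0)$ and $(I,0,(1,0,0))$ leave the holes $8$ and $-1$. Hence
$\rho(1,4,6)=2$.
\end{example}

\section{Obtaining a $\rho(a)$-Best Solution}\label{Algorithm}

Call class $i$ \emph{large} for $x$ if $\lambda_i(x)\ge2\Delta$, and call $x$ \emph{reduced} if
the weights of its large classes all have the same sign. Every value in $w\cdot S$ is the
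weight of a reduced point of $S$. Indeed, if classes $i$ and $j$ are large and
$a_i>0>a_j$, we can delete $|a_j|$ elements of class $i$ and $a_i$ elements of class $j$ without
changing the weight, and repeat.

Let $I$ be a nonempty set of classes of equal sign, and let $\mu\in\{0,\dots,2\Delta-1\}^p$
vanish on $I$. The \emph{block} $S(I,\mu)$ consists of those $x\in S$ whose set of large
classes is $I$ and whose profile outside $I$ is $\mu$. The next lemma is from
\cite[\S4]{LOW}.

\begin{lemma}\label{block}
In polynomial time one can maximize or minimize $wx$ over a block, or find that the block
is empty.
\end{lemma}

\begin{proof}
Choose $2\Delta$ elements in each class $i\in I$ and $\mu_i$ elements in each class
$i\notin I$. Let $U$ be the set of chosen elements, and let $U'$ be the set of unchosen
elements in the classes outside $I$. There are polynomially many choices, and the block is
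the union of the sets $\{x\in S:U\subseteq x,\ x\cap U'=\emptyset\}$. Query the oracle with
$\pm w+(2n\Delta+1)({\bf 1}_U-{\bf 1}_{U'})$. If the set in question is nonempty, the answer
belongs to it and maximizes $\pm wx$ over it.
\end{proof}

Put $B:=(2p+1)\Delta^2$.

\begin{theorem}\label{upper}
The following algorithm runs in polynomial time. Its list contains points of all but at
most $\rho(a)$ of the weights in $w\cdot S$, and its output is $\rho(a)$-best.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Put on a list every $x\in S$ with at most $2B$ elements.
\item For every nonempty block $S(I,\mu)$, find a point $\bar x$ of the block whose weight is
largest if $I$ is positive, and smallest if $I$ is negative. For every
$\nu\in\Z_+^p$ with $\nu\le\lambda(\bar x)$, put on the list one subset of $\bar x$ with profile $\nu$.
\item Output a point of the list that minimizes $f(wx)$.
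\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}
Membership of $x$ in $S$ is decided by the query $c=x$. The number of blocks is constant,
and each contributes at most $(n+1)^p$ points. So the running time is polynomial.

Let $v\in w\cdot S$, and let $x\in S$ be reduced with $wx=v$. The classes that are not large
contain fewer than $2p\Delta$ elements of $x$, and their total weight is less than
$2p\Delta^2$ in absolute value. More precisely, if they contain $e$ elements, then
$e\le p(2\Delta-1)$, and their weight is at most $e\Delta$ in absolute value.

Suppose first that $|v|\le B$. Among the reduced points of weight $v$, choose $x$ with the
fewest elements. By the deletion step above, $x$ does not have $\Delta$ or more elements in
both a positive and a negative class. Say each negative class has fewer than $\Delta$; the
other case is symmetric. Then $x$ has at most $p(\Delta-1)$ negative elements, and hence at
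most $B+p(\Delta-1)\Delta$ positive ones. The total is at most $B+p\Delta^2\le2B$, so $x$ is
listed in Step 1.

Now consider the values $v>B$. For each nonempty block $S(I,\mu)$ with $I$ positive, let
$\tau$ be the profile of its point $\bar x$ with the entries outside $I$ set to zero, and form
the ray $(I,\tau a,\mu)$. Let $P$ be the pattern of these rays. Since $v>B$, the point $x$ has a
large class, and its large classes are positive. So $x$ lies in one of these blocks. By
the choice of $\bar x$, the difference $w\bar x-v$ belongs to $g_I\Z_+$. Hence $v$ lies in an outer
set of $P$.

Suppose that $v$ also lies in the inner set of some ray $(I,\tau a,\mu)\in P$, not necessarily
the same one. Write $v=\tau a-u+s$ with $u\in M_I$ and $s\in M(\mu)$. Then
$\tau a-u=v-s>\Delta^2$, and this number is a multiple of $g_I$. By Part 1 of Lemma
\ref{saturation} it lies in $M_I$, and then by Part 2 it lies in $M(\tau)$. Therefore
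$v\in M(\tau+\mu)$, and a point of weight $v$ is listed in Step 2.

So every value $v>B$ missed by the list is a hole of $P$, and there are at most
$\rho^+(a)$ of them. By symmetry, at most $\rho^+(-a)$ values $v<-B$ are missed. Every
objective value better than that of the output is the value of $f$ at a missed weight.
\end{proof}

\section{Hiding Points from the Oracle}\label{Hiding}

All our query lower bounds rest on the following lemma.

\begin{lemma}\label{hide}
Fix $S$, $W$ and $f$, and let $S'\supseteq S$ be a random independence system on the same
ground set. Suppose that:
\begin{enumerate}
\item $f(Wx)$ always takes more than $r$ values on $S'$ that are smaller than its minimum on $S$;
\item for every $c\in\Z_+^n$, the probability that $\max_{S'}cx>\max_Scx$ is at most $\eta$.
\end{enumerate}
Then for every randomized algorithm making at most $q$ queries, there is an outcome $S'$, and
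an oracle for it, on which the algorithm returns an $r$-best solution with probability at
most $(q+1)\eta$.
\end{lemma}

\begin{proof}
Fix an oracle for $S$. Let the oracle for $S'$ give the same answer whenever that answer is
optimal over $S'$. Say that $c$ \emph{reveals} $S'$ if $\max_{S'}cx>\max_Scx$. By
(\ref{positive}), each $c\in\Z^n$ reveals $S'$ with probability at most $\eta$.

Fix the random bits of the algorithm and run it on $S$. This gives at most $q$ queries and
an output $x^*\in\{0,1\}^n$, none of which depends on $S'$. With probability at least
$1-(q+1)\eta$, neither a query nor the vector $c=x^*$ reveals $S'$. In that event the run on
$S'$ is identical to the run on $S$. Also $x^*\notin S'\setminus S$, because a point of
$S'\setminus S$, used as an objective vector, reveals $S'$. So $x^*$ is either infeasible or in
$S$, and it is not $r$-best for $S'$. Now average over the random bits, and choose an outcome
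$S'$ on which the success probability is no more than the average.
\end{proof}

\section{Improving on $\rho(a)$ Requires Exponential Time}\label{Lower}

We show that all the holes of a pattern can be filled at once without the oracle giving this
away. The reason is that a profile whose weight falls in a gap is dominated by an average of
nearby profiles of full weight.

\begin{lemma}\label{shift}
Let $I$ be a nonempty set of positive classes and let $u\in g_I\Z_+$. There is an integer $K$
such that, for every $\theta\in\R_+^I$, some $z\in\Z^I$ satisfies
\[
\|z\|_\infty\le K,\qquad \sum_{i\in I}z_ia_i=u,\qquad \sum_{i\in I}z_i\theta_i\ge0 .
\]
\end{lemma}

\begin{proof}
Since $g_I$ divides $u$, the integer points of the hyperplane $\sum z_ia_i=u$ form a translate of
a lattice of full rank in that hyperplane. So their convex hull is the whole hyperplane. In
particular, the nonnegative point with all entries equal to $u/\sum_{i\in I}a_i$ is a convex
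combination of finitely many of them. For each $\theta\ge0$, one of these finitely many points has a
nonnegative inner product with $\theta$.
\end{proof}

\begin{theorem}\label{lower}
Let $\rho(a)>0$. There is a $\delta>0$ such that, for all large $n$, every randomized algorithm
making at most $2^{\delta n}$ queries finds a $(\rho(a)-1)$-best solution with probability at most
$2^{-\delta n}$ on some instance with $n$ elements.
\end{theorem}

\begin{proof}
Fix patterns $P^+$ for $a$ and $P^-$ for $-a$ that attain the maxima in (\ref{rho}). We describe
the construction for $P^+$. The one for $P^-$ is obtained by replacing $a$ with $-a$ throughout
and then negating the weights of the new elements. Let $L$ be a positive common multiple of all
the numbers $\sum_{i\in I}|a_i|$ with $I\ne\emptyset$, and let $m$ be a large integer.

\medskip\noindent\emph{The visible system.}
For a ray $R=(I,t,\mu)\in P^+$, put $m_I:=mL/\sum_{i\in I}a_i$, so that $m_I\ge m$. Give $R$ its
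own ground set, with $2m_I$ elements of each class $i\in I$ and $\mu_i$ elements of each class
$i\notin I$. Let $S_R$ consist of all subsets $x$ of this ground set with
\begin{equation}\label{full}
\sum_{i\in I}\lambda_i(x)a_i=mL+t,
\end{equation}
together with all their subsets. Since $g_I$ divides $t$, such sets $x$ exist for large $m$. Every
weight attained in $S_R$ lies in $mL+\In(R)$ and is at least $-O(1)$.

Let $S$ be the union of the systems $S_R$ over the rays of both patterns, on disjoint ground
sets. Thus each member of $S$ lies within the ground set of a single ray. The total number of
elements is $\Theta(m)$, and any large $n$ is reached by adding elements that lie in no
independent set. Put
\[
H:=\bigl(mL+H(P^+)\bigr)\ \cup\ \bigl(-mL-H(P^-)\bigr).
\]
For large $m$, this set has $\rho(a)$ elements and is disjoint from $w\cdot S$. Let $f$ take
distinct negative values on $H$ and vanish elsewhere.

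\medskip\noindent\emph{The hidden points.}
For each $v\in H(P^+)$ choose a ray $R=(I,t,\mu)\in P^+$ and a representation $v=t-u+s$ with
$u\in g_I\Z_+$ and $s\in M(\mu)$. Choose $\sigma\in\Z^I$ with $\sum\sigma_ia_i=t-u$, and let $K$
be given by Lemma \ref{shift}. None of these choices depends on $m$. Form a point $y_v$ in the
ground set of $R$ by taking a uniformly random set of $m_I+\sigma_i$ elements from each class
$i\in I$, and a fixed set of weight $s$ from the remaining classes. Then $wy_v=mL+v$.

Let $S'$ be obtained from $S$ by adjoining these points for the holes of both patterns. Then
$H\subseteq w\cdot S'$. So the first hypothesis of Lemma \ref{hide} holds with $r=\rho(a)-1$.

\medskip\noindent\emph{No query sees them.}
Fix $c\in\Z_+^n$ and a hidden point $y=y_v$. Within the ground set of $R$, sort each class $i\in I$
by decreasing $c$, breaking ties by index, and split it into an upper and a lower half of $m_I$
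elements each. Let $\theta_i\ge0$ be the least value of $c$ on the upper half. Call $y$
\emph{mixed} if, in every class $i\in I$, it omits at least $K$ elements of the upper half and
contains at least $K$ elements of the lower half.

\medskip\noindent\emph{Claim:} If $y$ is mixed, then $cy\le\max\{cx:x\in S\}$.

\medskip\noindent\emph{Proof of Claim:}
Take $z$ from Lemma \ref{shift} for this $\theta$. If $z_i>0$, add to $y$ exactly $z_i$ omitted
elements of the upper half of class $i$. If $z_i<0$, remove from $y$ exactly $-z_i$ elements of the
lower half. In either case the value of $c$ changes by at least $z_i\theta_i$. The resulting point
$x$ satisfies (\ref{full}), so $x\in S$, and $cx\ge cy+\sum z_i\theta_i\ge cy$. This proves the claim.

\medskip
If $y$ is not mixed, then in some class $i\in I$ it differs from the upper half in at most
$2K+|\sigma_i|$ elements. There are only $m^{O(1)}$ such subsets of the class, out of
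$\binom{2m_I}{m_I+\sigma_i}\ge4^m/m^{O(1)}$ equally likely ones. The number of hidden points is
constant. Since $c\ge0$, no subset of a hidden point has a larger value than the point itself.
Hence the second hypothesis of Lemma \ref{hide} holds with $\eta=2^{-m}$ for large $m$, and the
theorem follows.
\end{proof}

Theorems \ref{upper} and \ref{lower} give the main assertions of Theorem \ref{Main}. They also give
its remaining part.

\begin{proof}[Proof of Part 3 of Theorem \ref{Main}]
The patterns in the proof of Theorem \ref{upper} have all $\mu_i<2\Delta$, and at most one ray for
each pair $(I,\mu)$. Both maxima in (\ref{rho}) are attained by patterns of this kind. Otherwise
the algorithm would always return a $(\rho(a)-1)$-best solution, contrary to Theorem \ref{lower}.

It remains to bound the numbers $t$. Let $\ell$ be the least common multiple of the $|a_i|$. For
a ray of this kind, the outer set has no element above $t+B$. Below $t-B$, the inner and outer
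sets coincide, and they agree there with a union of residue classes modulo $\ell$. So every hole
is within $B$ of some $t$. If two consecutive values of $t$ differ by more than $2B+\ell$, then
subtracting $\ell$ from the larger one and from all values above it preserves the number of holes.
So does translating all values by a multiple of $\ell$. Hence it suffices to inspect an explicitly
bounded finite set of patterns, each on a bounded interval.
\end{proof}

The construction leaves only polynomially many ways for a hidden point to be optimal for a given
$c$. This lets us replace the oracle by an algorithm. A similar passage from hidden sets to
computational hardness is made for matroids in \cite{DKS}.

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\varphi$ be a Boolean formula in $b$ variables, where $b$ is large, and take $m:=2b$ in the
proof of Theorem \ref{lower}. For an assignment $\xi\in\{0,1\}^b$, define $y_v(\xi)$ like $y_v$, with
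the following set in place of the random one in each class $i\in I$. On the first $2b$ elements of
the class it is $(\xi,{\bf 1}-\xi)$. On the others it is a fixed set of $m_I+\sigma_i-b$ elements.
Let $S_\varphi$ be obtained from $S$ by adjoining $y_v(\xi)$ for all holes $v$ of both patterns and
all satisfying assignments $\xi$. The system $S_\varphi$ is presented by $\varphi$.

To maximize a linear function over $S_\varphi$ we may assume $c\ge0$. The maximum over $S$ is found
by trying each of the polynomially many profiles for each ray, and taking the best elements of
each class. By the Claim, a point $y_v(\xi)$ can do better only if, in some class $i\in I$, it
differs from the upper half in at most $2K+|\sigma_i|$ elements. For each $v$ and $i$, list these
$m^{O(1)}$ subsets of the class, read $\xi$ from the first $b$ coordinates, and include $y_v(\xi)$ among
the candidates if $\xi$ satisfies $\varphi$. The best candidate is optimal. So linear optimization
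over $S_\varphi$ takes polynomial time.

If $\varphi$ is unsatisfiable, then $S_\varphi=S$ and $f(wx)$ vanishes on $S_\varphi$. If $\varphi$ is
satisfiable, then $f(wx)$ takes $\rho(a)$ negative values on $S_\varphi$, and so every
$(\rho(a)-1)$-best solution has a negative value. Thus such a solution decides satisfiability.
\end{proof}

\section{Two or More Criteria}\label{Several}

With one criterion, the oracle can conceal only a constant number of values. With two, it can
conceal nearly all of them.

\begin{proof}[Proof of Theorem \ref{Main3}]
Choose $k$ linearly independent vectors in $A$. Since $k\ge2$, we can fix an integer $s\ge2$ with
\begin{equation}\label{ratio}
(s-1)^k>(1-\varepsilon)\bigl(s^k+k(k+1)s\bigr).
\end{equation}
For a large integer $m$, put $h:=(k+1)sm$ and $N:=2sh$. The ground set has $k$ classes of $N$
elements each, and the columns of $W$ in class $i$ are equal to the $i$-th chosen vector. Other values of
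$n$ are reached by padding, as before. The profile $\lambda(x)\in\{0,\dots,N\}^k$ is a linear
function of $Wx$. So there is a convex function $f$ with
\[
f(Wx)=-\min_i\lambda_i(x)+\sum_{i=1}^k\lambda_i(x)(N+1)^{-i}.
\]
The sum lies in $[0,1)$ and determines the profile. Hence distinct profiles have distinct
objective values.

Let $S$ consist of all sets that have at most $h$ elements in some one class and at most $m$
elements in each of the others. Let $y$ consist of a uniformly random set of $sm$ elements from
each class, and let $S'$ be obtained by adjoining $y$ to $S$.

On $S$ the objective is at least $-m$. On a subset of $y$ with more than $m$ elements in every class
it is less than $-m$, and such subsets give $((s-1)m)^k$ values. The total number $V$ of values on $S'$
satisfies
\[
(sm)^k\ \le\ V\ \le\ (sm+1)^k+k(h+1)(m+1)^{k-1}.
\]
By (\ref{ratio}), for large $m$ the first hypothesis of Lemma \ref{hide} holds with
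$r=(1-\varepsilon)V$.

Fix $c\in\Z_+^n$ and sort each class by decreasing $c$. In class $i$, let $T_i$ be the sum of the first
$m$ values of $c$, and let $\theta_i$ be the $h$-th value. The number of elements of $y$ among the first $h$ elements of
a class is hypergeometric with mean $smh/N=m/2$. So with probability at least $1-ke^{-m/6}$ it is
at most $m$ in every class. In that event
\[
cy\ \le\ \sum_{i=1}^k(T_i+sm\,\theta_i)\ \le\ \sum_{i=1}^kT_i+ksm\,\theta_j,
\]
where $\theta_j$ is the largest of the $\theta_i$. Take the first $h$ elements of class $j$ and the first $m$
elements of every other class. This point belongs to $S$ and has value at least
$\sum_iT_i+(h-m)\theta_j$. Since $h-m\ge ksm$, it is at least as good as $y$. So the second hypothesis
of Lemma \ref{hide} holds with $\eta=ke^{-m/6}$. As $n=\Theta(m)$, the theorem follows.
\end{proof}

\section{Discussion}\label{Discussion}

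The degree of the polynomial running time in Theorem \ref{upper} depends on $a$, as it does in
\cite{LOW}. Some such dependence is unavoidable, even for divisibility chains and for a much weaker
guarantee.

\begin{proposition}
Fix $a=(1,k)$ with $k\ge2$. On ground sets of size $n=13m$, every randomized algorithm that finds an
$(m/2-1)$-best solution with probability at least $1/2$ makes $\Omega(n^{k-1})$ queries.
\end{proposition}

\begin{proof}
Take $m$ light elements of weight $1$ and $12m$ heavy elements of weight $k$. Let $S$ consist of the sets
with at most $k-2$ light elements, together with the sets with at most $3m$ heavy elements. Obtain
$S'$ by adjoining a uniformly random point $y$ with $k-1$ light and $4m$ heavy elements. The weights
$k-1+kj$ with $3m+m/k\le j\le4m$ occur in $S'$ but not in $S$, and there are at least $m/2$ of them. Let
$f$ take distinct negative values on them and vanish elsewhere.

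Fix $c\ge0$ and sort the heavy elements by decreasing $c$. Let $T$ be the sum of the first $3m$ values,
and let $\theta$ be the value in position $6m$. The heavy elements have total value at least
$T+3m\theta$. Except with probability at most $e^{-m/6}$, the point $y$ contains at most $3m$ of the first
$6m$ heavy elements, and then its heavy part has value at most $T+m\theta$.

Suppose that in this event $y$ is better than every point of $S$. Compare $y$ with the point obtained by
dropping one of its light elements and taking all heavy elements. This shows that each light element of $y$ has value
greater than $2m\theta$. Next compare $y$ with the point consisting of all light elements and the first $3m$ heavy ones. This
shows that each light element outside $y$ has value less than $m\theta$. So $c$ determines the light part of
$y$. Hence Lemma \ref{hide} applies with $\eta=e^{-m/6}+\binom{m}{k-1}^{-1}$.
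\end{proof}

A slightly stronger oracle removes the loss $\rho(a)$ altogether.

\begin{proposition}
Let $a$ be a fixed positive tuple, and let $\ell$ be the least common multiple of its entries. Suppose that we can also
maximize $wx$ over the points of $S$ whose weight lies in any prescribed residue class modulo $\ell$. Then
an optimal solution can be found in polynomial time.
\end{proposition}

\begin{proof}
Values below $p\ell$ are found by testing all sets of fewer than $p\ell$ elements. Let $v\ge p\ell$, and let
$x$ be a heaviest point of $S$ with $wx\equiv v\pmod{\ell}$. If there is no such point, or if $wx<v$, then $v$
is not attained. Otherwise, as long as $wx>v$, some class $i$ carries weight at least $\ell$ in $x$, and we delete
$\ell/a_i$ of its elements. This ends with a point of weight $v$. So we obtain a point of every weight in
$w\cdot S$.
\end{proof}

Several questions remain. How hard is it to compute $\rho(a)$ when $a$ is part of the input, and is there a
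closed formula for all triples? For each $a$, what is the least degree of a polynomial query bound that
achieves $\rho(a)$? Finally, Theorem \ref{Main3} shows that an algorithm for two criteria must use more about
$S$ than the ability to optimize linear functions. For matchings and for intersections of matroids represented
over a common field, determinants supply what is missing, at the price of randomization. Finding a
deterministic polynomial-time substitute, and with it an algorithm for exact matching in general graphs, is
the main problem that we leave open.

\begin{thebibliography}{99}

\bibitem{BLMORWW}
Y.~Berstein, J.~Lee, H.~Maruri-Aguilar, S.~Onn, E.~Riccomagno, R.~Weismantel and H.~Wynn,
Nonlinear matroid optimization and experimental design,
\emph{SIAM J. Discrete Math.} 22 (2008), 901--919.

\bibitem{DKS}
I.~Doron-Arad, A.~Kulik and H.~Shachnai,
Lower bounds for matroid optimization problems with a linear constraint,
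arXiv:2307.07773.

\bibitem{Du}
Y.~Du, Bipartite exact matching in P, arXiv:2604.01571.

\bibitem{Goel}
D.~Goel, Deterministic exact matching in subexponential time, arXiv:2612.04427.

\bibitem{Hoe}
W.~Hoeffding, Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{LOW}
J.~Lee, S.~Onn and R.~Weismantel,
Nonlinear optimization over a weighted independence system, arXiv:0805.0954.

\bibitem{LOW2}
J.~Lee, S.~Onn and R.~Weismantel,
Intractability of approximate multi-dimensional nonlinear optimization on independence systems,
arXiv:1001.5056.

\bibitem{MVV}
K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani,
Matching is as easy as matrix inversion, \emph{Combinatorica} 7 (1987), 105--113.

\bibitem{PY}
C.~H.~Papadimitriou and M.~Yannakakis,
The complexity of restricted spanning tree problems, \emph{J. ACM} 29 (1982), 285--309.

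\bibitem{RA}
J.~L.~Ram\'{\i}rez Alfons\'{\i}n, \emph{The Diophantine Frobenius Problem},
Oxford University Press, 2005.

\end{thebibliography}

\end{document}
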